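\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\no}{\noindent}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Be}{\mathbf B}
\newcommand{\sect}[1]{\bigskip\no{\bf #1}\nopagebreak\bigskip}

\begin{document}

\begin{center}
{\LARGE The mixed Hodge structure attached to a\\[1mm]
polynomial map with arbitrary leading form}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{1. Introduction}

\no (1.1) Let $f:\C^{n+1}\to\C$, $n\ge1$, be a polynomial map. As $t$ tends to infinity, $H^n(f^{-1}(t),\Q)$ acquires a limit mixed Hodge structure (MHS), which we denote by $H(f)$. Garc\'\i a L\'opez and N\'emethi computed its equivariant Hodge numbers for $(*)$-polynomials \cite[Theorem 3.1]{GN}. These are the polynomials $f=f_d+f_{d-1}+\cdots$ for which $f_{d-1}$ vanishes at no singular point of $X^\infty=\{f_d=0\}\subset\PP^n$. This condition forces the singularities of $X^\infty$ to be isolated. Here we allow $X^\infty$ to be arbitrary, and we determine the MHS itself, with its rational structure and its extension data.

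Write $f=P+Q+R$, with $P$ and $Q$ homogeneous of degrees $d>e>0$ and $\deg R<e$. Our hypothesis, called (L), is that $|\mathrm{grad}\,f(x)|\ge \mathrm{const}\cdot|x|^{e-1}$ for large $x$. Weights are also allowed. Condition (L) holds for $(*)$-polynomials. It also holds for every $P$, reduced or not, and every $e$, as soon as $Q$ is general. We prove the following.
\begin{itemize}
\item[a)] $H(f)$ is the MHS of the iterated vanishing cycles $\varphi_Q\varphi_P\Q$, twisted by an explicit quotient of Gamma functions of the two monodromies (Theorem 3.2).
\item[b)] The equivariant Hodge numbers, for all eigenvalues and all $e$, are obtained by one substitution in a Hilbert series attached to $P$ (Theorem 4.2). The formulas of \cite{GN} are a special case of Corollary 4.4.
\item[c)] For the usual weights and $e\ge2$, the hypothesis cannot be weakened. If (L) fails, then $\dim H(f)$ is strictly smaller than the formula predicts (Theorem 4.5). We do not compute $H(f)$ for such $f$.
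\item[d)] In \cite[Remark 3.24]{GN} the unipotent part of $H(f)$ is expected to be dual to that of the limit MHS of a suitable smoothing of $X^\infty$. This is true for all $(*)$-polynomials if $n\le3$, and false for every $n\ge4$. The two structures differ by an explicit series in $\zeta(3),\zeta(5),\dots$ (Theorem 5.2).
\end{itemize}

\no (1.2) For tame polynomials, Sabbah showed that the weight filtration of $H(f)$ is a shifted monodromy filtration; see \cite[Appendix]{MT} and \cite{DS}. The Hodge numbers are known for convenient Newton non-degenerate polynomials \cite{MT,St}. For arbitrary $f$ there are a motivic description \cite{Ra} and upper bounds \cite{MM}. When $X^\infty$ has isolated singularities and $Q$ does not vanish there, the Milnor number and the zeta function were computed for all $e$ in \cite{ALM,GZ}; see \cite{Li} for weights.

Several ideas used below come from the local theory. The direct image by a pair of functions is the tool of Saito's proof of Steenbrink's conjecture \cite{S3}. Iterated vanishing cycles appear in its motivic generalization \cite{GLM}. Those results are identities in Grothendieck groups, so they do not see extensions. A twist by the Beta function occurs in Saito's Thom--Sebastiani theorem \cite{S5}, and Lemma 3.4 is a version of that computation for modules which need not be external products. The counting argument in (4.2) is close in spirit to \cite{Sc}.
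\medskip

\no (1.3) We use algebraic mixed Hodge modules \cite{S1,S2}. Direct images are derived. The functors $\psi_g$ and $\varphi_g$ are unshifted, so that $i^*\to\psi_g\to\varphi_g$ is a triangle and $\varphi_g[-1]$ is exact. Thus
$$H(f)=H^n(\psi_{1/t}f_*\Q).$$
Its monodromy $T_\infty$ is the parallel transport along a large positively oriented circle in the $t$-line. It is called $M_f^\infty$ in \cite{GN}.

We write any monodromy as $T=\exp(-2\pi iA)$, where $A$ has its eigenvalues in $(0,1]$. A subscript $a\in(0,1]$ denotes a generalized eigenspace of $A$. In particular the subscript $1$ denotes the unipotent part. We write $N$ for the logarithm of the unipotent factor of $T$, and $M$ for the monodromy filtration of $N$ centered at $0$.

\sect{2. The main construction and exact sequences}

\no (2.1) Give the variables $x_0,\dots,x_n$ positive integer weights $w_0,\dots,w_n$. Degrees, homogeneity and the action of $\C^*$ refer to these weights. We call the weights \emph{usual} if they all equal $1$. Put
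$$\rho=\Big(\sum|x_i|^{2m/w_i}\Big)^{1/2m},\qquad m=\prod w_i .$$
On $\C^{n+1}\setminus0$ we use the metric $\sum\rho^{-2w_i}|dx_i|^2$, which is complete and $\C^*$-invariant. We write $\partial g$ for the $(1,0)$-differential of $g$. For a polynomial $g$ of degree $\le j$, both $|g|$ and $\|\partial g\|$ are $O(\rho^j)$ at infinity.

Let $f=P+Q+R$, where $P\ne0$ and $Q$ are homogeneous of degrees $d>e>0$ and $\deg R<e$. Put $k=d-e$. We consider the condition
$$\|\partial f\|\ge c_0\,\rho^{\,e}\quad\text{outside a compact set, for some } c_0>0.\leqno{\rm (L)}$$

Let $\Sigma$ be the critical locus of $P$. Let $\Lambda\subset T^*\C^{n+1}$ be the set of limits of sequences $(\xi_j,\lambda_j\,\partial P(\xi_j))$ with $\lambda_j\to\infty$. This is the support of the normal cone of the critical scheme of $P$, so it lies over $\Sigma$ and has pure dimension $n+1$. The \L ojasiewicz gradient inequality on $\{\rho=1\}$ gives
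$$|P|=o(\|\partial P\|)\quad\text{as } P/\rho^d\to0 .\leqno(2.1.1)$$

\no (2.2) {\bf Lemma:} {\it a) Condition {\rm (L)} is equivalent to each of the following.
\begin{itemize}
\item[$({\rm L}')$] There are $c_0,\eta>0$ such that $\|\partial P+s\,\partial Q\|\ge c_0|s|\rho^e$ whenever $|s|\le\eta\rho^k$.
\item[$({\rm L}'')$] $(x,\partial Q(x))\notin\Lambda$ for all $x\ne0$.
\end{itemize}
b) These conditions hold if $Q$ has no zero on $\Sigma\setminus0$.

\no c) For the usual weights and any $P$ and $e$, they hold for all $Q$ in a dense Zariski open set.}
\smallskip

\no{\sl Proof:} a) Since $\|\partial R\|=o(\rho^e)$, we may assume $R=0$. We have
$$\|\partial(P+Q)\|(\lambda x)=|\lambda|^d\,\|\partial P+\lambda^{-k}\partial Q\|(x),$$
so (L) is equivalent to $({\rm L}')$. By homogeneity it suffices to test $({\rm L}')$ on the compact set $\{\rho=1\}$, where it becomes $({\rm L}'')$.

b) Suppose $(\xi_j,\lambda_j\partial P(\xi_j))\to(x,\partial Q(x))$ with $x\ne0$. Then $x\in\Sigma$, and $\lambda_jP(\xi_j)\to0$ by (2.1.1). Euler's identity gives $Q(x)=0$.

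c) For $x\ne0$ the map $Q\mapsto\partial Q(x)$ is onto. Hence the pairs $(Q,x)$ violating $({\rm L}'')$ form a variety whose dimension is at most that of the space of all $Q$. This variety is stable under scaling of $x$, so it does not dominate that space. $\square$
\smallskip

\no The equivalence of $({\rm L}')$ and $({\rm L}'')$, and part b), also hold for $e=d$, with the same proofs. We will need this case in section 5.
\medskip

\no (2.3) We will use two standard facts.
\smallskip

\no (A) Let $\C^*$ act on a vector space with non-negative weights. If a constructible complex is constant along the orbits of $\mathbb R_{>0}$, then its direct image under the projection to the fixed subspace is its restriction to that subspace.
\smallskip

\no (B) An admissible variation of MHS on $\C$ is constant. Let $L$ be an admissible variation on $(\C^*)^r$ with quasi-unipotent monodromies $\exp(-2\pi iA_j)$, and let $L_{\bf 1}$ be its fibre at $(1,\dots,1)$. Then $F^pL$ is generated by the single-valued sections $u_1^{A_1}\cdots u_r^{A_r}\ell$, with $\ell\in F^pL_{\bf 1}$. In particular $L_{\bf 1}$ is the iterated limit MHS of $L$ at the origin.

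To see (B), pass to a Kummer covering on which the monodromy is unipotent. There the graded pieces are constant. Such a variation is determined by one fibre together with its monodromy \cite[Theorem 1.6]{HZ}, so it is the nilpotent orbit through that fibre.
\smallskip

Let $\CC$ be a complex of mixed Hodge modules on the $t$-line, with locally constant cohomology on $\C^*$. Then, as MHS,
$$H^j(\varphi_t\CC)\simeq\HH^{j+1}(\C,\{1\};\CC).\leqno(2.3.1)$$
Indeed, both sides vanish on constant complexes. So we may replace $\CC$ by the cone of the map to it from the constant complex $R\Gamma(\C,\CC)$. By (A) the stalk at $0$ then vanishes, and (B) applies.
\medskip

\no (2.4) In the rest of this section we assume $0<e\le d$ and $({\rm L}')$. The characteristic variety of $\varphi_P\Q$ is $\Lambda$ \cite[Theorem 2.1]{PP}. By $({\rm L}'')$ and \cite[\S8.6]{KS}, the perverse sheaf $\varphi_Q\varphi_P\Q[n-1]$ is supported at the origin. It is therefore a MHS, which we denote by
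$$E=E(P,Q).$$
It carries two commuting monodromies $T_P$ and $T_Q$, with joint generalized eigenspaces $E_{a,b}$. We also put
$$Y=\{Q=1\},\qquad F_P=\{P=1\},\qquad \Psi=\HH^{n-1}(\Sigma\cap Y,\varphi_P\Q).$$
Finally, let $\Phi=(P,Q):\C^{n+1}\to\C^2$, let $(u,v)$ be the coordinates on $\C^2$, and put $\KK=\Phi_*\Q$.
\medskip

\no (2.5) {\bf Proposition:} {\it
\begin{itemize}
\item[a)] $\varphi_v\varphi_u\KK\simeq E[1-n]$, compatibly with the two monodromies.
\item[b)] $E\simeq\HH^n(\Sigma,\Sigma\cap Y;\varphi_P\Q)$. There is an exact sequence of MHS
$$0\to\tilde H^{n-1}(F_P)\to\Psi\to E\to H^n(F_P)\to0,$$
and $T_Q$ acts trivially on its two outer terms.
\item[c)] $T_P^dT_Q^e=1$ on $E$ and on $\Psi$.
\item[d)] The weight filtration of $E_{a,b}$ is the monodromy filtration of $N_P$. Its center is $n+1$, $n$ or $n-1$, according as two, one or none of $a,b$ equal $1$.
\end{itemize}}

\no{\sl Proof:} a) We first show that the base change morphism
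$$\psi_u\Phi_*\Q\to Q_*\psi_P\Q$$
is an isomorphism. By homogeneity it suffices to look at $v=0$ and $v=1$.

At $v=0$, after scaling, the two stalks are the cohomology of $F_P\cap\{|Q|<r\}$ and of $F_P\cap\{\rho<r'\}$, with $r$ and $r'$ large. The inclusions of both sets in $F_P$ are homotopy equivalences.

At $v=1$, put $Y_u=Y\cap\{P=u\}$. The morphism is the restriction from $Y_u$ to $Y_u\cap\{\rho<r\}$, for $r$ large and then $u\ne0$ small. It suffices to find $r_0$ and $\varepsilon$ such that $\rho$ has no critical point on $Y_u\cap\{\rho\ge r_0\}$ for $0<|u|<\varepsilon$.

Suppose there are none. The curve selection lemma gives a real meromorphic arc $x(\tau)$ in $Y$ along which $\rho\to\infty$, $0\ne P\to0$, and
$$\omega:=\partial\log\rho^2=\mu_1\,\partial P+\mu_2\,\partial Q .$$
Evaluating on $\dot x$ gives $\dot\rho/\rho=\mathrm{Re}(\mu_1\dot P)$. Both $\dot\rho/\rho$ and $\dot P/P$ have exact order $1/\tau$, so $1/\mu_1=O(|P|)$. Evaluating on the Euler field gives $1=d\mu_1P+e\mu_2$. Hence $s=\mu_2/\mu_1$ tends to $0$. As $\omega$ is invariant, it is bounded, and therefore
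$$\|\partial P+s\,\partial Q\|=O(|P|).$$
By $({\rm L}')$ we get $\|s\,\partial Q\|=O(|s|\rho^e)=O(|P|)$. So $\|\partial P\|=O(|P|)$, contrary to (2.1.1).

Now $i^!$ commutes with direct images. The variation triangle $i^!\to\varphi[-1]\to\psi[-1]$ therefore gives $\varphi_u\KK\simeq Q_*\varphi_P\Q$. The complex $\varphi_P\Q$ is constant along the orbits of $\mathbb R_{>0}$, so the scaling used at $v=0$ also gives $\varphi_vQ_*\varphi_P\Q\simeq(\varphi_Q\varphi_P\Q)_0$.

b) Apply (2.3.1) to $Q_*\varphi_P\Q$ and take the exact sequence of the pair. By (A) and (2.3.1), $\HH^j(\Sigma,\varphi_P\Q)=\tilde H^j(F_P)$. The zero on the left comes from (2.4). The zero on the right is Artin's vanishing theorem for the perverse sheaf $\varphi_P\Q|_Y[n-1]$.

c) By the proof of a), $E$ and $\Psi$ are relative cohomology groups of preimages under $\Phi$ of products of discs and points. These depend on a point $(u,v)$ with $0<|u|\ll|v|$. The operator $T_P^dT_Q^e$ is the monodromy along the loop $(\lambda^du,\lambda^ev)$, $|\lambda|=1$. The action of the circle on $\C^{n+1}$ trivializes the family along this loop.

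d) The weight filtration of $\varphi_P\Q[n]$ is the monodromy filtration of $N_P$, with center $n+1$ for $a=1$ and $n$ otherwise. Let $W'$ be the filtration that it induces on $E$, with the center lowered by one when $b\ne1$. By exactness of $\varphi_Q[-1]$, this is the filtration in the statement. By definition, $W$ is the monodromy filtration of $N_Q$ relative to $W'$. By c), $N_Q=-(d/e)N_P$, which maps $W'_j$ into $W'_{j-2}$. Hence $W=W'$. $\square$

\sect{3. The mixed Hodge structure at infinity in the (L)-case}

\no (3.1) Let $E$ be a MHS with two commuting quasi-unipotent monodromies $T_1,T_2$. Assume that their semisimple parts are automorphisms of $E$ and that $N_1,N_2$ have type $(-1,-1)$. With the convention of (1.3), write
$$T_1=\exp(-2\pi iA),\qquad T_2=\exp(-2\pi iB),\qquad T_1T_2=\exp(-2\pi iC).$$
For $a,b\in(0,1]$ put
$$(\epsilon,\epsilon')=\begin{cases}
(0,0)&\text{if } a=1\text{ or }b=1,\\
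(1,0)&\text{if } a+b<1,\\
(1,1)&\text{if } a+b=1,\\
(0,1)&\text{otherwise.}\end{cases}$$
Let $\Be(E)$ be the rational vector space of $E$, with the monodromy $T_1T_2$ and the filtrations
$$W_j\,\Be(E)_{a,b}=W_{j-\epsilon-\epsilon'}E_{a,b},\qquad
F^p\,\Be(E)_{a,b}=\frac{\Gamma(A)\,\Gamma(B)}{\Gamma(C)}\,F^{p-\epsilon}E_{a,b}.$$
The main theorem is the following.
\medskip

\no (3.2) {\bf Theorem:} {\it If $f=P+Q+R$ satisfies {\rm (L)}, there is an isomorphism of rational MHS
$$H(f)\simeq\Be(E(P,Q))$$
which identifies $T_\infty$ with $T_PT_Q$.}
\medskip

\no (3.3) {\it Remarks:} a) The object $\varphi_P\Q$ is supported on $\Sigma$. So $H(f)$ depends only on $P$ and on the values of $Q$ on $\Sigma$.

\no b) By (2.5.c), $N_\infty=-(k/e)N_P$. By (2.5.d), the weight filtration of $H(f)$ is the monodromy filtration, with center $n+1$ on $H(f)_1$ and $n$ on the other eigenspaces. This agrees with Sabbah's theorem.

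\no c) If $R=0$, the proof uses (L) only through (2.5.a). Hence $H(P+Q)\simeq\Be(H^{n-1}\varphi_v\varphi_u\KK)$ for all $P$ and $Q$.
\medskip

\no{\sl Proof of Theorem 3.2:} We begin with a computation in the plane. Put $\sigma(u,v)=u+v=t$.
\medskip

\no (3.4) {\bf Lemma:} {\it Let $\CC$ be a complex of mixed Hodge modules on $\C^2$ whose cohomology sheaves are locally constant on the four orbits of $(\C^*)^2$. Then
$$H^{j+1}(\varphi_t\sigma_*\CC)\simeq\Be(H^j(\varphi_v\varphi_u\CC))$$
as MHS with monodromy. The underlying linear map is functorial in the underlying constructible complex.}
\smallskip

\no{\sl Proof of the lemma:} Both sides vanish if $\CC$ is a pull-back under one of the two coordinate projections $p$. So we may replace $\CC$ by the cone of $p^*p_*\CC\to\CC$, first for one projection and then for the other. By (A), the result vanishes on both axes. Its cohomology objects are then, up to shift, extensions by zero $L_!$ of admissible variations $L$ on $(\C^*)^2$.

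By (A) and (B), $\varphi_v\varphi_uL_!=\psi_v\psi_uL=L_{\bf 1}$, placed in degree $0$. By (2.3.1), $\varphi_t\sigma_*L_!$ is the cohomology of $L_!$ on the line $u+v=1$. This line retracts onto the segment $0\le u\le1$. So the cohomology lies in degree $1$ and equals
$$\mathcal H=H^1_c((0,1),L)=L_{\bf 1},$$
where we use parallel transport in the positive quadrant. Rotating the segment shows that the monodromy is $T_uT_v$. Since each functor is concentrated in one degree on the objects $L_!$, it remains to compute the two filtrations of $\mathcal H$.
\smallskip

\no{\it Weights.} The functor $L\mapsto\mathcal H$ is exact. So we may assume that $L$ is pure of weight $w$, hence has finite monodromy. It splits over $\Q$ according to the following cases.
\begin{itemize}
\item If $a=1$ or $b=1$, then $L$ extends across an endpoint of the segment. The boundary map from the stalk there to $\mathcal H$ is bijective, so $\mathcal H$ has weight $w$.
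\item If $a+b=1$, then $L$ extends across $u=\infty$. The residue $\mathcal H\to L_\infty(-1)$ is bijective, so $\mathcal H$ has weight $w+2$.
\item Otherwise no local monodromy has the eigenvalue $1$. Then $\mathcal H$ is an intersection cohomology group of $\PP^1$, and it has weight $w+1$.
\end{itemize}

\no{\it Hodge filtration.} We work on $L_{a,b}$. Put $m=\lceil a+b\rceil\in\{1,2\}$, and for $\ell\in L_{\bf 1}$ put
$$[\ell]=u^A(1-u)^B\ell,\qquad \omega_\ell=[\ell]\,\frac{du}{u(1-u)} .$$
The class of $\omega_\ell$ in $\mathcal H=L_{\bf 1}$ is
$$\int_0^1\omega_\ell=\frac{\Gamma(A)\Gamma(B)}{\Gamma(A+B)}\,\ell .\leqno(3.4.1)$$
Let $\bar L$ be Deligne's extension to $\PP^1$ whose residues have eigenvalues in $(0,1]$ at $0$ and $1$, and in $[0,1)$ at $\infty$. By \cite[3.11]{S2}, $F^p\mathcal H$ is the image of
$$\HH^1\big(\PP^1,\ F^p\bar L\to F^{p-1}\bar L\otimes\Omega^1(\log\{0,1,\infty\})\big).\leqno(3.4.2)$$
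The bundle $\bar L$ is generated by the $[\ell]$ on $\C$ and by the $u^{-m}[\ell]$ near $\infty$. By (B), $F^p\bar L=F^pL_{\bf 1}\otimes\mathcal O(-m)$. The sheaf of logarithmic forms is $\mathcal O(1)$.

If $m=1$, then (3.4.2) consists of the forms $\omega_\ell$ with $\ell\in F^{p-1}L_{\bf 1}$. Here $C=A+B$, so (3.4.1) gives the assertion.

If $m=2$, then (3.4.2) is $F^pL_{\bf 1}\otimes H^1(\mathcal O(-2))$. It is represented by the \v Cech cocycles $[\ell]/u$ with $\ell\in F^pL_{\bf 1}$. Here $C=A+B-1$, and near $\infty$ we have
$$\nabla([\ell]/u)=\Big(\frac{[(A-1)\ell]}u-\frac{[B\ell]}{1-u}\Big)\frac{du}{u}\equiv-\omega_{C\ell}$$
modulo logarithmic forms with values in $\bar L$. So, up to sign, the cocycle has the class of $\omega_{C\ell}$. Since $\Gamma(A+B)=C\,\Gamma(C)$, the assertion again follows from (3.4.1). $\square$
\medskip

\no{\bf Step 1: the terms of degree $<e$.} Put $f_\tau=P+Q+\tau R$. For $\tau$ in any fixed disc, (L) holds uniformly. In particular it holds on $\{|f_\tau|>t_0\}$ for some $t_0$. On this set let $\Xi$ be the shortest vector with $\partial f_\tau(\Xi)=1$. The fields $\Xi$ and $\partial_\tau-R\,\Xi$ lift $\partial_t$ and $\partial_\tau$, and they have bounded length in a complete metric. So $(x,\tau)\mapsto(f_\tau(x),\tau)$ is a locally trivial fibration over the product of $\{|t|>t_0\}$ with the disc.

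Taking nearby cycles at $t=\infty$, we obtain a mixed Hodge module on the $\tau$-line which is smooth on every disc. It is thus an admissible variation on $\C$ with fibres $H(f_\tau)$. By (B) it is constant, and $T_\infty$ is flat. So we may assume $R=0$.
\medskip

\no{\bf Step 2: specialization.} In this step we also allow $e=d$. Consider
$$\pi:\C^{n+1}\times\C^*\to\C\times\C^*,\qquad \pi(x,s)=(P/s+Q,\ s)=(t,s).$$
We have $\pi_*\Q=(\sigma\times\mathrm{id})_*\KK'$, where $\KK'$ is the pull-back of $\KK$ by $(u,v,s)\mapsto(su,v)$.

The complex $\CC=\psi_s\KK'$ is the Verdier specialization of $\KK$ along $u=0$. We use its standard properties \cite{Ve}, \cite[2.30]{S2}. It is monodromic in $u$. It has the same restriction to $u=0$ as $\KK$. Finally $\varphi_u\CC\simeq\varphi_u\KK$, and the monodromy in $s$ acts on this complex as $T_u$. As $\KK$ is equivariant for the weights $(d,e)$, the complex $\CC$ satisfies the hypothesis of (3.4).

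By the same equivariance, $\KK$ is locally constant outside the axes and finitely many curves $u^e=\alpha v^d$ with $\alpha\ne0$. On the line $u+v=t$ their pull-backs are given by $s^eu^e=\alpha(t-u)^d$. Since $e\le d$, they stay away from $u=\infty$ when $t$ is bounded and $s$ is small. Near $u=\infty$ the complex $\KK'$ is therefore locally constant on a product of two punctured discs and a disc. So $\psi_s$ commutes with the direct image:
$$\psi_s\pi_*\Q\simeq\sigma_*\CC .$$
By (A), $R\Gamma(\C^2,\CC)=\KK_0=\Q$. Now (2.3.1), (3.4) and (2.5.a) give
$$\lim_{s\to0}H^n(\{P/s+Q=1\})\simeq H^n(\varphi_t\sigma_*\CC)\simeq\Be(E).\leqno(3.5)$$
Under this isomorphism the monodromy in $s$ is $T_P$, and the monodromy in $t$ is $T_PT_Q$.
\medskip

\no{\bf Step 3: rescaling.} Let $k>0$. The map $\pi$ is equivariant for $(x,s)\mapsto(\lambda x,\lambda^ks)$ and $(t,s)\mapsto(\lambda^et,\lambda^ks)$. Hence it is a fibration over a region $\{0<|s|^e<\eta|t|^k\}$. Multiplication by $\lambda$ maps
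$$\{f=\lambda^{-e}\}=\pi^{-1}(\lambda^{-e},1)\quad\text{onto}\quad\pi^{-1}(1,\lambda^k).$$
A limit MHS does not change when the parameter is replaced by one of its roots. So $H(f)$ is the left side of (3.5). This identification is a parallel transport inside the region, whose fundamental group is abelian. Therefore it carries $T_\infty$ to the monodromy in $t$. This proves the theorem. $\square$

\sect{4. The equivariant Hodge numbers}

\no (4.1) By (3.3.b), the equivariant Hodge numbers of $H(f)$, or equivalently its spectral pairs, are encoded by the sums
$$\Sp_l(f;t)=\sum_{c,p}\dim\big(\Gr_F^p\Gr^M_lH(f)_c\big)\ t^{\,c+n-p},\qquad l\in\Z .$$
The exponents exceed the spectral numbers of \cite{GN} by $1$.

Let $\BB=\C[x][\partial_u]\delta$ be the direct image of $\C[x]$ under the graph embedding of $P$. Let $F$ be its filtration by the order in $\partial_u$. Let $V$ be the Kashiwara--Malgrange filtration, indexed so that $\partial_uu-a$ is nilpotent on $\Gr_V^a\BB$, and let $M$ be the monodromy filtration of this operator. For $\gamma=a+j$, with $0\le a<1$ and $j\in\Z_{\ge0}$, put
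$$J_l^\gamma=\Gr^F_j\,\Gr^M_l\,\Gr_V^a\,\BB .$$
This is a quotient of two homogeneous ideals of $\Gr^F_j\BB=\C[x]$. The ideals in question refine the microlocal $V$-filtration of \cite{S4}. We grade $\C[x]$ so that $1$ has degree $|w|=\sum w_i$, and we set
$$\Theta_l(z,y)=\prod_{i=0}^n(1-yz^{d-w_i})\cdot\sum_{\gamma,m}\dim(J_l^\gamma)_m\ z^my^\gamma .$$
This depends only on $P$. As the proof below shows, it is a finite sum of powers of $y$ with coefficients in $\Q(z)$.
\medskip

\no (4.2) {\bf Theorem:} {\it If $f=P+Q+R$ satisfies {\rm (L)}, then for every $l$
$$\Sp_l(f;z^e)=\Theta_l(z,z^{e-d}).$$
In particular the equivariant Hodge numbers depend only on $P$ and $e$.}
\smallskip

\no{\sl Proof:} Grade $\BB$ by $\deg\delta=|w|$ and $\deg\partial_u=-d$. Fix $a\in[0,1)$ and put $\MM=\Gr^M_l\Gr^a_V\BB$. For a graded filtered module $\mathcal N$ put
$$h(\mathcal N)=\sum_{j,m}\dim(\Gr^F_j\mathcal N)_m\,z^my^j,\qquad
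\vartheta(\mathcal N)=h(\mathcal N)\prod_i(1-yz^{-w_i}).$$
If $F$ is a good filtration over $\C[x]\langle\partial_x\rangle$, then $\vartheta(\mathcal N)$ is a Laurent polynomial in $y$ over $\Q(z)$. The contribution of $\MM$ to $\Theta_l(z,y)$ is $y^a\vartheta(\MM)(z,yz^d)$. So its contribution to the right side of the theorem is
$$z^{-ka}\,\vartheta(\MM)(z,z^e).\leqno(4.2.1)$$

Let $\MM[\partial_v]$ be the direct image under the graph embedding of $Q$, with $\deg\partial_v=-e$ and $F_j=\sum_i F_{j-i}\MM\,\partial_v^i$. Its $V$-filtration along $v=0$ is graded, because it is unique. Put $\MM^b=\Gr_V^b(\MM[\partial_v])$. The filtered module $\MM$ is a direct summand of one underlying a Hodge module. Hence, by \cite[3.2.1]{S1}, the filtrations on the $\MM^b$ are good, and the maps
$$v:F_jV^b\to F_jV^{b+1}\quad(b>0),\qquad
\partial_v:F_j\MM^b\to F_{j+1}\MM^{b-1}\quad(b<1)$$
are bijective. Each graded piece of $F_j(\MM[\partial_v])$ has finite dimension. The first bijection shows that $V$ is separated on it, since degrees in $F_j$ are bounded below. Thus $h(\MM[\partial_v])=\sum_bh(\MM^b)$. With $Z=yz^{-e}$, this reads
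$$\frac{h(\MM)}{1-Z}=\frac{\sum_{0<b\le1}h(\MM^b)}{1-z^e}
+\frac{h(\MM^0)+Z\sum_{0<b<1}h(\MM^b)}{1-Z}.$$
Multiply by $(1-Z)\prod(1-yz^{-w_i})$ and set $y=z^e$. We get
$$\vartheta(\MM)(z,z^e)=\sum_{0\le b<1}\vartheta(\MM^b)(z,z^e).\leqno(4.2.2)$$

For $0\le b<1$, the module $\MM^b$ is supported at the origin, by (2.4). So $\MM^b=E^b\otimes\C[\partial_x]$ as a graded filtered module, where $E^b$ is the common kernel of the $x_i$ \cite[3.2.6]{S1}. By Euler's identity, the operator
$$\sum w_i\,\partial_{x_i}x_i+d\,\partial_uu+e\,\partial_vv$$
multiplies each homogeneous element by its degree. Hence $E^b$ lies in degree $da+eb$. By (4.2.2), the expression (4.2.1) equals
$$\sum_{b,j}\dim\Gr^F_jE^b\ z^{-ka+da+eb+ej}=\sum_{b,j}\dim\Gr^F_jE^b\ z^{e(a+b+j)}.$$

As $a$ and $b$ vary, the spaces $E^b$ are the joint eigenspaces of $\Gr^M_lE$. It remains to check that $\Gr^F_jE^b$ contributes the exponent $a+b+j$ to $\Sp_l$. The Hodge filtration on unipotent vanishing cycles is shifted by one. So an index $a=0$ or $b=0$ may be replaced by $1$ if we lower $j$ by one, and this leaves $a+b+j$ unchanged. With $a,b\in(0,1]$, the piece $\Gr^F_j$ is $\Gr_F^{n-1-j}\Gr^M_lE_{a,b}$. By (3.2) it contributes to $H(f)$ with
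$$(c,p)=\begin{cases}(a+b,\ n-j)&\text{if }a+b\le1,\\ (a+b-1,\ n-1-j)&\text{if }a+b>1.\end{cases}$$
In both cases $c+n-p=a+b+j$. $\square$
\medskip

\no (4.3) Suppose now that the weights are usual, that $X^\infty=\{P=0\}\subset\PP^n$ has only isolated singular points $p_1,\dots,p_r$, and that $Q(p_j)\ne0$ for all $j$. Then $\Sigma\setminus0$ is the union of $r$ punctured lines, each meeting $Y$ in $e$ points. Choose one such point $\xi_j$ on each line. The Milnor fibre $F_j$ of $P$ at $\xi_j$ is that of a local equation of $(X^\infty,p_j)$.

The semisimple part of $T_Q$ permutes cyclically the $e$ summands of $\Psi$ belonging to one line. By (2.5.c), its $e$-th power is $\exp(2\pi i\,da)$ on the $a$-eigenspace of $T_P$. Hence restriction to the points $\xi_j$ gives isomorphisms
$$\Psi_{a,b}\simeq\bigoplus_j\tilde H^{n-1}(F_j)_a\qquad\text{if }da+eb\in\Z,\leqno(4.3.1)$$
and the other $\Psi_{a,b}$ vanish. This also holds for $e=d$.

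Let $p_c^{p,q}$ denote the dimension of the $N$-primitive space of type $(p,q)$ in the eigenspace with subscript $c$.
\medskip

\no (4.4) {\bf Corollary:} {\it In the situation of {\rm (4.3)},
$$p_c^{p,q}(f)=h^{p,q}\big(H^n(F_P)_c\big)+\sum_{j=1}^r\ \sum_a\ p_a^{\,p-\epsilon,\,q-\epsilon'}(X^\infty,p_j).$$
The inner sum runs over the $a\in(0,1]$ with $a\ne c$ and $ka+ec\in\Z$. The pair $(\epsilon,\epsilon')$ is the one attached in {\rm (3.1)} to $(a,b)$, where $b\equiv c-a \bmod\Z$.}
\smallskip

\no{\sl Proof:} For $b\ne1$ we have $E_{a,b}=\Psi_{a,b}$. By (3.2) and (4.3.1), these spaces give the double sum.

Let $b=1$, so that $a=c$. Put $m=n+1$ if $c=1$, and $m=n$ otherwise. The weight filtrations of $E'=E_{c,1}$ and $\Psi'=\Psi_{c,1}$ are monodromy filtrations with centers $m$ and $m-1$. The variety $F_P$ is smooth, and $H^*(F_P)_1=H^*(\PP^n\setminus X^\infty)$. So $H^n(F_P)_c$ has weights $\ge m$, and $\tilde H^{n-1}(F_P)_c$ has weights $\ge m-1$. The latter group lies in $\ker N\subset\Psi'$, so it is pure of weight $m-1$.

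For $p+q=m+i$ with $i\ge0$, the sequence in (2.5.b) now gives
\begin{align*}
h^{p,q}(E')&=h^{p,q}(\Psi')+h^{p,q}(H^n(F_P)_c),\\
h^{p-i-1,\,q-i-1}(E')&=h^{p-i-1,\,q-i-1}(\Psi')=h^{p,q}(\Psi').
\end{align*}
The difference of the left sides is the primitive number of $E'$ of type $(p,q)$. $\square$
\smallskip

\no For $k=1$, only the first term occurs if $dc\in\Z$, and only the term $a\equiv(1-d)c$ occurs otherwise. After Poincar\'e duality on $F_P$, this is \cite[Theorem 3.1]{GN}.

We return to an arbitrary $P$. Let $\mu(P,e)$ be the dimension of $H(f)$ given by (4.2). The next result shows that (L) is exactly the range of validity of that formula. Its proof sharpens the semicontinuity argument of Siersma and Tib\u ar for the top Betti number (see \cite[\S1]{MM}).
\medskip

\no (4.5) {\bf Theorem:} {\it Assume that the weights are usual and $e\ge2$. For every $f=P+Q+R$ one has $\dim H(f)\le\mu(P,e)$, with equality if and only if {\rm (L)} holds.}
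\smallskip

\no{\sl Proof:} A polynomial $g$ which satisfies (L) is tame. By \cite{Br}, the preimage under $g$ of a disc is obtained from a general fibre by attaching one $(n+1)$-cell for each critical point over the disc, counted with multiplicity. If $\deg(g-P)\le e$, the total number of critical points is therefore $\mu(P,e)$.

Suppose that $f$ violates (L). Choose points $\xi_j$ with $r_j=|\xi_j|\to\infty$ and $|\mathrm{grad}f(\xi_j)|=o(r_j^{e-1})$. Let $\ell_j$ be the linear form of norm $1$ with $\ell_j(\xi_j)=r_j$. There is a unique linear form $m_j$ such that $f+\ell_j^{e-1}m_j$ is critical at $\xi_j$, and $m_j\to0$. The polynomial
$$e\,\ell_j^{e-1}-(e-1)\,\ell_j^e/r_j$$
has bounded coefficients, is critical at $\xi_j$, and takes the value $r_j^{e-1}$ there. We add a suitable multiple of it, with a coefficient of modulus $r_j^{-1/2}$. This gives polynomials $f_j\to f$ with $\deg(f_j-P)\le e$, each having a critical value, and these values tend to infinity.

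The pairs $(g,\xi)$ with $\deg(g-P)\le e$ and $\mathrm{grad}\,g(\xi)=0$ form an irreducible variety. Condition (L) does not involve linear terms, so by (2.2.c) it holds on a dense subset of this variety. We may thus assume that every $f_j$ satisfies (L).

Let $D$ be an open disc containing the bifurcation set of $f$. Then $f^{-1}(D)$ is contractible. Let $t\in D$ be a general value for $f$ and for all the $f_j$. Let $\mathbb B$ be a large ball whose boundary is transverse to $f^{-1}(t)$, and such that $f^{-1}(t)\cap\mathbb B$ is a deformation retract of $f^{-1}(t)$. For large $j$, a small isotopy carries $f^{-1}(t)\cap\mathbb B$ to $f_j^{-1}(t)\cap\mathbb B$. By the Andreotti--Frankel theorem, the resulting map
$$H_n(f^{-1}(t))\to H_n(f_j^{-1}(t))$$
is injective.

The cycles in its image bound in a fixed compact subset of $f^{-1}(D)$. For large $j$ this subset lies in $f_j^{-1}(D)$. So $\dim H(f)$ is at most the number of critical points of $f_j$ over $D$. That number is less than $\mu(P,e)$, because $f_j$ has a critical value outside $D$. $\square$

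\sect{5. Duality. Connection with the smoothings of $X^\infty$}

\no (5.1) We keep the assumptions of (4.3). A \emph{smoothing} of $X^\infty$ is a family $X_s=\{P+sG_s=0\}$ with smooth total space, where $G_s$ is a holomorphic family of forms of degree $d$. Smoothness means that $G_0(p_j)\ne0$ for all $j$. Let $H^{n-1}_{\rm pr}(X_s)_1$ be the unipotent part of the limit MHS on primitive cohomology. Remark 3.24 of \cite{GN} asks for a perfect pairing of MHS
$$H^{n-1}_{\rm pr}(X_s)_1\otimes H(f)_1\to\Q(-n)\leqno(5.1.1)$$
for a smoothing suitably matched with $f$. By the polarization, such a pairing is the same as an isomorphism of $H(f)_1$ with
$$S=H^{n-1}_{\rm pr}(X_s)_1(-1).$$

Let $\xi=(\xi_1,\dots,\xi_r)$, where $\xi_j$ is a non-zero vector over $p_j$. Put
$$\EE(\xi)=\HH^n\big(\Sigma,\{\xi_1,\dots,\xi_r\};(\varphi_P\Q)_1\big),\qquad N=N_P,\qquad\nu=-\frac N{2\pi i}.$$

\no (5.2) {\bf Theorem:} {\it
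\begin{itemize}
\item[a)] If $G_0(\xi_j)=1$ for all $j$, then $S\simeq\EE(\xi)$, compatibly with $N$. If $Q(\xi_j)=1$ for all $j$, then $H(f)_1$ is isomorphic to $\EE(\xi)$ with its Hodge filtration $F$ replaced by
$$\exp\Big(\sum_{m=3,5,\dots}\frac{\zeta(m)}m\cdot\frac{d^m-e^m-k^m}{e^m}\ \nu^m\Big)F .$$
\item[b)] If $n\le3$, then for every $f$ there is a smoothing for which a perfect pairing {\rm (5.1.1)} exists.
\item[c)] If $n\ge4$, the $(*)$-polynomial
$$f=x_1^{n+1}+\dots+x_n^{n+1}-x_0x_1\cdots x_n+2x_0^n$$
admits no perfect pairing {\rm (5.1.1)}, whatever the smoothing.
\end{itemize}}

\no{\sl Proof:} a) Suppose $Q(\xi_j)=1$. By (2.5.b) and (4.3.1), restriction is an isomorphism $E_{1,1}\simeq\EE(\xi)$. On this space
$$A=1+\nu,\qquad B=1-\tfrac de\,\nu,\qquad C=1-\tfrac ke\,\nu .$$
In the Taylor expansion of $\log\Gamma$ at $1$ the linear terms cancel, and we get
$$\log\frac{\Gamma(A)\Gamma(B)}{\Gamma(C)}=\sum_{m\ge2}\frac{\zeta(m)}m\Big((-1)^m+\frac{d^m-k^m}{e^m}\Big)\nu^m .\leqno(5.2.1)$$
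For even $m$, $\zeta(m)\nu^m$ is a rational multiple of $N^m$. So the exponential of the even terms is a rational automorphism which preserves $W$ and commutes with $N$. It may be dropped. The second assertion now follows from (3.2).

For the first assertion, note that $\{P+sG=0\}$ is smooth for all small $s\ne0$ and all $G$ near $G_0$. By the nilpotent orbit theorem we may replace $G_s$ by $G_0$. Apply (3.5) with $Q=G_0$ and $e=d$. The monodromy in $t$ is then the covering transformation of
$$\{P/s+G_0=1\}\to\PP^n\setminus X_s .$$
Its invariants are $H^n(\PP^n\setminus X_s)=H^{n-1}_{\rm pr}(X_s)(-1)$. Hence $S\simeq\Be(E(P,G_0))_{1,1}$. For $k=0$ the odd terms of (5.2.1) vanish, so $S\simeq\EE(\xi)$.
\smallskip

b) Let $Z$ be the set of the $p_j$ with $\tilde H^{n-1}(F_j)_1\ne0$. Only the vectors $\xi_j$ over $Z$ affect $\EE(\xi)$. Choose them with $Q(\xi_j)=1$. We have $N^n=0$ on $S$, hence $N^3=0$. By a), it suffices to find a form $G_0$ of degree $d$ which equals $1$ at these $\xi_j$ and vanishes at no other singular point.

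For $n=1$ the set $Z$ is empty. Let $n=2$ or $3$. A singular point of a curve is not normal, and the link of a rational surface singularity is a rational homology sphere. So no point of $Z$ is a normal rational singularity. Thus $Z$ lies in the finite zero set of the adjoint ideal $\mathcal A$ of $X^\infty$. For a resolution $\beta:\tilde X\to X^\infty$ there is an exact sequence \cite[9.3.48]{La}
$$0\to\mathcal O(-1)\to\mathcal A(d-1)\to\beta_*\omega_{\tilde X}\otimes\mathcal O(n)\to0 .$$
The Kawamata--Viehweg theorem gives $H^1(\mathcal A(d-1))=0$, hence $H^1(\mathcal I_Z(d-1))=0$. So $\mathcal I_Z$ is $d$-regular. Forms of degree $d$ therefore take arbitrary values on $Z$, and those vanishing on $Z$ have no other common zero. This provides $G_0$.
\smallskip

c) Here $d=n+1$ and $e=n$. The only singular point of $X^\infty$ is $[1:0:\dots:0]$. Write $\EE(\lambda)$ for $\EE(\xi)$ with $\xi_1=(\lambda,0,\dots,0)$.

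For $g\in1+N\C[N]$, let $U(g)$ be the space $\Q[N]/(N^n)$ with the filtrations
$$W_{2n-2j}=(N^j),\qquad F^{n-j}=g\cdot\langle1,N,\dots,N^j\rangle .$$
The following computation is classical for the quintic \cite{COGP}. We include it to fix the normalizations.
\medskip

\no (5.3) {\bf Lemma:} {\it Put $g_0(x)=\Gamma(1-x)^d/\Gamma(1-dx)$. Then $U(\lambda^{-d\nu}g_0(\nu))$ is a direct summand of $(\EE(\lambda),N)$, and it accounts for all of $\Gr^W_{2n}\EE(\lambda)$.}
\smallskip

\no{\sl Proof of the lemma:} By a), $\EE(\lambda)$ is the space $S$ for $G_0=\lambda^{-d}x_0^d$. Rescaling $s$, we may assume $\lambda=1$. Then $X_s$ is the Dwork family.

Multiply $x_1,\dots,x_n$ by $d$-th roots of unity whose product is $1$. The invariant part $S'$ of $S$ under this group has dimension $n$, as one sees on the Fermat hypersurface. The invariant part of $H^{n-1}_{\rm pr}(X_s)$ contains the line $F^{n-1}$. Since $F^nS$ is a line, $\Gr^W_{2n}S$ has dimension at most one.

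Put $y_0=sx_0^d/(x_0\cdots x_n)$, and $y_i=x_i^d/(x_0\cdots x_n)$ for $i\ge1$. On $X_s$ we have $\sum y_i=1$ and $\prod y_i=s$. The line $F^{n-1}$ is spanned by the Gelfand--Leray form
$$\omega_s=\frac{dy_1\wedge\dots\wedge dy_n}{d(y_0\cdots y_n)} .$$
For $0<s<d^{-d}$ the positive real points of $X_s$ form a sphere $\gamma$. Let $\Pi(s)=\int_\gamma\omega_s$. Dirichlet's integral gives
$$\int_0^{d^{-d}}s^{z-1}\Pi(s)\,ds=\frac{\Gamma(z)^d}{\Gamma(dz)} .$$
The only pole with $\mathrm{Re}\,z>-1$ is $z=0$, and it has order $n$. As a period, $\Pi$ has an expansion in terms $s^\alpha(\log s)^j$, and these terms correspond to the poles. So, up to a constant factor and a term $o(1)$, $\Pi(s)$ is the coefficient of $x^{n-1}$ in $s^xg_0(x)$.

In particular $\gamma\circ N^{n-1}\ne0$. So $N$ has a single Jordan block on $S'$, and the $\gamma\circ N^j$ span the dual of $S'$. Choose a rational vector $\ell\in S'$ with $\gamma(N^j\ell)=0$ for $j<n-1$ and $\gamma(N^{n-1}\ell)=1$. All periods of $\omega_s$ have logarithmic growth, so $s^{-\nu}\omega_s$ has a limit $g(\nu)\ell$. Up to a constant factor, $\gamma(s^\nu g(\nu)\ell)$ is the coefficient of $x^{n-1}$ in $s^xg(x)$. Hence $g$ is a non-zero multiple of $g_0$ modulo $x^n$.

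This identifies $F^nS'$. Each $\Gr^W_{2j}S'$ has rank one, so the other steps of $F$ follow from $NF^p\subset F^{p-1}$. $\square$
\medskip

We finish the proof of c). Suppose that $H(f)_1\simeq S$ for some smoothing. By a) and (5.3), we obtain a morphism of MHS $\phi:U(g)\to U(g')$ which is non-zero on $\Gr^W_{2n}$. Here $g$ belongs to $H(f)_1$, with $\lambda=2^{-1/n}$ and the twist of a), and $g'$ belongs to $S$. The coefficients of $\nu^3$ in $\log g$ and $\log g'$ are respectively
$$\zeta(3)\Big(\frac{d-d^3}3+\frac d{n^2}\Big)\qquad\text{and}\qquad\zeta(3)\,\frac{d-d^3}3 .$$

Write $\mathrm{Im}\log g=\sum r_mN^m$ and $\mathrm{Im}\log g'=\sum r'_mN^m$. These are Deligne's operators $\delta$ of the two structures, that is, the unique real operators lowering both Hodge indices for which $\exp(-i\delta)F$ is split over $\mathbb R$ \cite[2.20]{CKS}. They are functorial, and so are their Hodge components. On $\Gr^W$ we therefore have
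$$r_m\,\phi N^m=r'_m\,N^m\phi\qquad\text{for all }m.$$

We have $r_1\ne0$, because $|\lambda|\ne1$. Hence $\phi N=\kappa N\phi$, and $\kappa$ is rational because $\phi$ and $N$ are. Since $n\ge4$, $N^3\phi\ne0$, so $r_3\kappa^3=r'_3$. As $\nu^3$ is a purely imaginary multiple of $N^3$, this says that
$$\kappa^{-3}=\frac{r_3}{r'_3}=1-\frac3{n^3(n+2)} .$$
So $n^3-3/(n+2)$ is the cube of a rational number. Write $3/(n+2)=\alpha/\beta$ in lowest terms, so that $\alpha\in\{1,3\}$. Then $\beta=m^3$ for a positive integer $m$, and $(nm)^3-\alpha$ is a cube. This is impossible, since that number lies strictly between $(nm-1)^3$ and $(nm)^3$. $\square$

\sect{6. Examples}

\no (6.1) {\sl A monomial.} Let $n=1$ and $P=x_0^2x_1^2$. The modules $\Gr_V^0\BB$ and $\Gr^M_{\pm1}\Gr_V^{1/2}\BB$ are Dirac modules at the origin. The module $\Gr_0^M\Gr_V^{1/2}\BB$ is the sum of the constant modules on the two axes. This gives
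$$\Theta_1=z^2y^{1/2},\qquad\Theta_0=z^4y+2z^3y^{1/2}\,\frac{1-yz^3}{1-z},\qquad\Theta_{-1}=z^6y^{3/2}.$$
By (4.2), $\Sp_1=t^{1/2}$ and $\Sp_{-1}=t^{3/2}$ for all $e$. For $e=3,2,1$ we get respectively
$$\Sp_0=2t^{5/6}+t+2t^{7/6},\qquad \Sp_0=3t,\qquad \Sp_0=t .$$
The case $e=3$ agrees with the example in \cite[(7.1)]{GN}.
\medskip

\no (6.2) {\sl The determinant.} Let $P$ be the determinant of $3\times3$ matrices, so that $n=8$, and let $Q$ be a general quadratic form. The singular locus of $X^\infty$ is $\PP^2\times\PP^2$, and $\Sigma$ is the cone over it. The weight filtration of $\C[x][1/P]$ was computed in \cite{PR}. It follows that $\varphi_P\Q[8]$, which is unipotent, has the graded pieces
$$\Q_0(-4),\qquad IC_\Sigma(-2),\qquad\Q_0(-5).$$
Let $D\subset\PP^2\times\PP^2$ be the divisor of bidegree $(2,2)$ cut out by $Q$. Let $W$ be the double covering of $\PP^2\times\PP^2$ branched along $D$. Then (2.5) and (3.2) give
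$$H(f)_{1/2}\simeq H^4(W)^-(-2),\qquad \Gr^WH(f)_1\simeq\Q(-4)\oplus H^3(D)(-3)\oplus\Q(-5).$$
The anti-invariant part $H^4(W)^-$ has Hodge numbers $1,19,1$, and $h^{2,1}(D)=9$. So $H(f)$ has dimension $41$, and $T_\infty$ has exactly one Jordan block of size two. Moreover
$$\Sp_1=t^4,\qquad\Sp_0=t^{7/2}+9t^4+19t^{9/2}+9t^5+t^{11/2},\qquad\Sp_{-1}=t^5 .$$

\end{document}
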